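\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\m}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\title{Four quantifiers distinguish McDuff's II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff's continuum of II$_1$ factors is indexed by binary sequences. Goldbring, Hart, and Towsner gave explicit sentences, of quantifier complexity $5n+3$, separating two of these factors whose indices first differ at digit $n$. We give explicit separating sentences with four blocks of quantifiers, whatever the value of $n$. The sentences do not depend on the later digits or on the group from which the factors are built.
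\end{abstract}

\maketitle

\section{Introduction}

McDuff \cite{MD} attached a separable II$_1$ factor $\m_{\balpha}$ to each $\balpha\in2^\omega$ and proved that no two of them are isomorphic. Boutonnet, Chifan, and Ioana \cite{BCI} proved that no two of them have isomorphic ultrapowers, so that their theories differ. How complicated must a sentence be to detect the difference? If $\balpha$ and $\bbeta$ first differ at digit $n$, then Goldbring and Hart \cite{GH} showed that $5n+3$ blocks of quantifiers suffice, and Goldbring, Hart, and Towsner \cite{GHT} found explicit sentences achieving this bound. To our knowledge it has not been improved. Digit $n$ is stored $n$ levels deep in the factor, and both papers reach it by spending five quantifiers on each level.

We show that the complexity need not grow with $n$. To each $\bgamma\in 2^n$ we attach explicit sentences $\theta_{\bgamma,m}$ of the form $\inf\sup\inf\sup$. For large $m$, such a sentence reads off digit $n$ of any $\balpha$ extending $\bgamma$ (Theorem \ref{main}). Thus \emph{four blocks of quantifiers distinguish any two McDuff factors}, and three suffice if $\bgamma$ contains no $1$. In \cite{GHT}, the sentence and the gap between its values depend on the base group and on the later digits; here they do not. One block is never enough, but we have not been able to decide whether four can be lowered in general to three or two. We treat only infinite sequences, whereas \cite{GHT} also treats finite ones.

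Our sentences, defined in Section 4, name all the levels at once: the first quantifier chooses a binary tree of pairs of unitaries, and the others impose conditions at each vertex. The price is that the witnesses need not be in any standard position. In Section 5 we show that, along some branch, they must nevertheless descend one level of the factor at each step. This rests on a solidity theorem for ultraproducts, proved in Section 3.

The method of Section 3 comes from Peterson \cite{Pe}, who used factorial relative commutants and a connectedness argument to apply malleable deformations in ultraproducts. His main rigidity input is property (T). We use a commuting tuple instead, through Popa's spectral gap argument \cite{Po} and a deformation of the kind introduced in \cite{IPP}. Lemmas \ref{model} and \ref{conj} are a relative form of Peterson's quantitative version of Connes' theorem, and they rest on ideas of Connes \cite{Co}, Haagerup \cite{Ha}, and Anantharaman-Delaroche \cite{AD}. Our notion of relative amenability is adapted from \cite{OP}. Good unitaries come from \cite{BCI,GH}, and condition (C5) below is a variant of McDuff's property V.

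We use the following conventions. Group elements are identified with their canonical unitaries. Tuples are finite, and operations on them are performed entry by entry. Two tuples commute if each entry of one commutes with each entry of the other, and $\|[x,a]\|_2$ is the largest of the norms $\|[x,a_i]\|_2$. The commutant of a tuple $a$ in the ambient algebra is $C(a)$, and $C_G(\cdot)$ denotes centralizers in a group $G$. As in \cite{GHT}, we quantify freely over unitaries, which costs no extra blocks.

\section{Preliminaries}

\subsection{McDuff's groups}

Given a countable group $\Gamma$, take copies $\Gamma_1,\Gamma_2,\dots$ of it and put $\tilde\Gamma_k:=\bigoplus_{l\geq k}\Gamma_l$ and $\tilde\Gamma:=\tilde\Gamma_1$. The group $S_\infty$ of finitary permutations permutes the summands. Define
\begin{align*}
T_0(\Gamma)&:=\langle\tilde\Gamma,\lambda_1,\lambda_2,\dots\mid[\lambda_k,\tilde\Gamma_k]=1\text{ for all }k\rangle,\\
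T_1(\Gamma)&:=\langle\tilde\Gamma\rtimes S_\infty,\lambda_1,\lambda_2,\dots\mid[\lambda_k,\tilde\Gamma_k]=1\text{ for all }k\rangle.
\end{align*}
For $\balpha\in2^\omega$, the identification $\Gamma=\Gamma_1$ makes the groups $T_{\alpha_0}\circ\dots\circ T_{\alpha_j}(\Gamma)$ into a chain, whose union is $K_{\balpha}(\Gamma)$. We set $\m_{\balpha}(\Gamma):=L(K_{\balpha}(\Gamma))$ and $\m_{\balpha}:=\m_{\balpha}(\mathbb F_2)$.

For groups $E\leq V\leq G$, say that $G$ is \emph{built on $V$ over $E$} if
$$G=\langle V,(\ell_i)\mid[\ell_i,E_i]=1\rangle$$
for some subgroups $E_i\leq E$. The Bass--Serre tree of this HNN extension shows that, for $g\notin V$, the group $V\cap gVg^{-1}$ is conjugate in $V$ to a subgroup of $E$.

\begin{lemma}\label{groups}
Let $T$ be $T_0(\Gamma)$ or $T_1(\Gamma)$.
\begin{enumerate}
\item For $k\geq2$, the elements $\lambda_1,\lambda_k$ freely generate a free group, and each of its noncyclic subgroups has centralizer $\tilde\Gamma_k$. In particular, $T$ is ICC.
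\item If $g\Gamma_lg^{-1}\cap\Gamma_l\neq1$, then $g\in\Gamma_lC_T(\Gamma_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $T$ as built on $V=\tilde\Gamma$ or $\tilde\Gamma\rtimes S_\infty$, with letters $\lambda_1,\lambda_2,\dots$.

(1) The free group acts freely on the Bass--Serre tree. An element centralizing a noncyclic subgroup translates along all the axes of that subgroup. Two of these axes have bounded intersection, so it fixes all of them pointwise. One of them contains a $\langle\lambda_1,\lambda_k\rangle$-translate of the edge belonging to $\lambda_k$, whose stabilizer is $\tilde\Gamma_k$. It follows that an element with finite conjugacy class lies in $\bigcap_k\tilde\Gamma_k=1$.

(2) Write $g$ as a reduced word and conjugate by it, one syllable at a time, a nontrivial element of $\Gamma_l\cap g^{-1}\Gamma_lg$. By Britton's lemma, each stable letter meets an element of its edge group. It therefore centralizes the whole summand containing that element. So $g$ acts on $\Gamma_l$ as some element of $V$ does, and an element of $V$ normalizing $\Gamma_l$ acts on it by an inner automorphism.
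\end{proof}

Now let $G:=K_{\balpha}(\Gamma)^t$, where $t\geq1$. A \emph{node of level $j$} is a sequence $\mu=(i,l_1,\dots,l_j)$ with $1\leq i\leq t$ and $l_1,\dots,l_j\geq2$, and its \emph{type} is $\alpha_j$. Let $G_{(i)}$ be the $i$th factor of $G$. Inductively, $G_\mu$ has the form $T_{\alpha_j}(\Delta)$, and $G_{\mu l}$ is its subgroup $\Delta_l$. The stable letters of $G_\mu$ are written $\lambda_{\mu,k}$. Let $G_\mu^{<k}$ be generated by the $\Delta_l$ and $\lambda_{\mu,l}$ with $l<k$ and, in type $1$, the permutations of $\{1,\dots,k-1\}$. These groups exhaust $G_\mu$, and $G_\mu^{<k}$ commutes with $G_{\mu l}$ for $l\geq k$.

If $I$ is an antichain of nodes, put $G_I:=\bigoplus_{\mu\in I}G_\mu\leq G$. For a finite antichain $J$ and $k\geq2$, put
$$J[k]:=\{\mu l:\mu\in J,\ l\geq k\},\qquad J[k,k'):=J[k]\setminus J[k'],$$
$$\kappa(J,k):=\Big(\prod_{\mu\in J}\lambda_{\mu,1},\ \prod_{\mu\in J}\lambda_{\mu,k}\Big).$$
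We write $\mu$ for $\{\mu\}$.

For a tuple $a$ of unitaries, let $\chi(x,a):=100\sum_i\|[x,a_i]\|_2^2$. The tuple is \emph{good} if $d(x,C(a))^2\leq\chi(x,a)$ for all $x$. We use the following consequence of Kesten's theorem \cite{Ke}: if the free group on $a_1,a_2$ acts on a set $Z$ with cyclic (possibly trivial) stabilizers, then $\|f\|^2\leq2\sum_i\|a_if-f\|^2$ for all $f\in\ell^2(Z)$. In particular, suppose that this free group lies in $G$ and acts freely on an invariant subset $\Omega/K$ of $G/K$. Let $P_\Omega$ be the projection onto $\ell^2(\Omega)$. Taking $f(gK):=\|P_{gK}x\|_2$ gives
\begin{equation}\label{kesten}
\|P_\Omega x\|_2^2\leq2\sum_i\|a_ix-xb_i\|_2^2\qquad(x\in L(G),\ b_1,b_2\in U(L(K))).
\end{equation}

\begin{lemma}\label{good}
\
\begin{enumerate}
\item The pair $\kappa(\mu,k)$ is good in $L(G)$, with commutant $L(G_{\mu[k]}\times C_G(G_\mu))$. Any concatenation of such pairs is good, and $L(G_\mu)'\cap L(G)=L(C_G(G_\mu))$.
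\item If $J$ is a finite subset of an antichain $I$, then $\kappa(J,k)$ is good in $L(G_I)$, with commutant $L(G_{(I\setminus J)\cup J[k]})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating Lemma \ref{groups}(2) shows that an element commuting with a nontrivial element of $G_\mu$ lies in $G_\mu\times C_G(G_\mu)$. So in both cases, by Lemma \ref{groups}(1), the pair acts by conjugation with cyclic stabilizers on the complement of the stated subgroup, and Kesten's inequality applies. Concatenations are good because conditional expectations onto group subalgebras commute. For the last assertion of (1), intersect the commutants over all $k$.
\end{proof}

Let $G_\mu\leq A\leq G$ and put $C_\mu:=C_A(G_\mu)$. Say that $\mu$ is \emph{isolated in $A$} if $A$ is built on $G_\mu\times C_\mu$ over $C_\mu$. This holds, for instance, if $G_\mu$ is a direct factor of $A$. For such a node, killing $C_\mu$ and the stable letters gives a retraction $\pr_\mu:A\to G_\mu$. We put
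$$E_\mu:=G_{\mu[2]}\times C_\mu,$$
so that $L(E_\mu)$ is the commutant of $\kappa(\mu,2)$ in $L(A)$.

\begin{lemma}\label{isolated}
Suppose that $\mu$ is isolated in $A$.
\begin{enumerate}
\item The free group generated by $\kappa(\mu,k)$ acts freely on $A/E_\mu$.
\item If $\mu$ has type $0$, then $A$ is built over $E_\mu$ on a group with a central element of infinite order. For $l\geq2$, it is also built on $G_{\mu l}\times C_{\mu l}$ over $G_{\mu[l+1]}\times C_\mu$. In particular, $\mu l$ is isolated in $A$.
\item If $G_\mu=T_1(\Delta)$, then $A$ is built on $V_\mu:=(\tilde\Delta\rtimes S_\infty)\times C_\mu$ over $\tilde\Delta\times C_\mu$, and $\ell^2(A/V_\mu)$ is weakly contained in $\ell^2(A/E_\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compose $\pr_\mu$ with the map onto the free group on the $\lambda_{\mu,l}$; this kills $E_\mu$. If $G_\mu$ is built on $V$ over $E$, then $A$ is built on $V\times C_\mu$ over $E\times C_\mu$. Now $T_0(\Delta)$ is built on $\langle\tilde\Delta,\lambda_1,\dots,\lambda_l\rangle$ over $\tilde\Delta_{l+1}$. The former group has $\Delta_l$ as a direct factor, and $\lambda_1$ is central in it when $l=1$. This gives (2). For (3), each finitely generated subgroup of $V_\mu$ has a finite orbit in $V_\mu/E_\mu$. So $\ell^2(V_\mu/E_\mu)$ has almost invariant vectors, and we induce to $A$.
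\end{proof}

\subsection{Bimodules}

Let $(M,\tau)$ be a tracial von Neumann algebra. A vector $\xi$ in an $M$-bimodule has left and right \emph{densities} $h,h'\in L^1(M)$, given by $\langle x\xi,\xi\rangle=\tau(xh)$ and $\langle\xi x,\xi\rangle=\tau(xh')$. It is \emph{subtracial} if $h,h'\leq1$. In general, with $f(r):=\min(1,r^{-1/2})$, the vector $f(h)\xi f(h')$ is subtracial and lies within $\tau((h-1)_+)^{1/2}+\tau((h'-1)_+)^{1/2}$ of $\xi$. We call this \emph{cutting}.

If $\cH$ is weakly contained in $\mathcal K$ and $\xi\in\cH$ is subtracial, then finitely many coefficients $\langle x\xi y,\xi\rangle$ can be approximated by those of a \emph{subtracial} vector in $\mathcal K^{\oplus\infty}$. Indeed, the densities of the approximating vectors converge weakly. After passing to convex combinations of the coefficients they converge in norm, and then we cut.

For tuples $a,b$ of contractions, put
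$$D_{a,b}(\xi):=\sum_i\big(\|a_i\xi-\xi b_i\|^2+\|a_i^*\xi-\xi b_i^*\|^2\big).$$
The next lemma is Haagerup's random sum argument \cite{Ha}.

\begin{lemma}\label{random}
Let $\eta\in L^2(M)^{\oplus\infty}$ be subtracial and let $R\geq1$. There is a random $x\in M$ with $\|x\|\leq R$ such that $\E\|x\|_2^2\geq\|\eta\|^2/2$ and, for all $d$-tuples $a,b$ of contractions,
$$D_{a,b}(\eta)^{1/2}-4\sqrt d/R\leq(\E D_{a,b}(x))^{1/2}\leq D_{a,b}(\eta)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $x_0:=\sum_j\zeta_j\eta_j$, where the $\zeta_j$ are independent and uniform on the circle. Then $\E D_{a,b}(x_0)=D_{a,b}(\eta)$ and $\E\tau(|x_0|^4)\leq\tau(h^2)+\tau(h'^2)\leq2\|\eta\|^2$. Obtain $x$ by replacing $|x_0|$ with $\min(|x_0|,R)$ in the polar decomposition. This amounts to applying a $1$-Lipschitz function to the self-adjoint operator $\left(\begin{smallmatrix}0&x_0\\x_0^*&0\end{smallmatrix}\right)$, which does not increase the $2$-norm of its commutator with $a_i\oplus b_i$. This gives the upper bound. The lower bound follows from $\E\|x-x_0\|_2^2\leq2/R^2$, and the first assertion from $\min(r,1)\geq r-r^2/4$.
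\end{proof}

For a countable group $G$ and a countable $G$-set $Z$, put $\cB_Z:=\ell^\infty(Z)\rtimes G$, with its canonical trace $\Tr$, and $\cH_Z:=L^2(\cB_Z)=\ell^2(Z)\otimes\ell^2(G)$. Thus $\cB_{G/K}$ is the basic construction for $L(K)\subseteq L(G)$. A normal positive functional $\varphi$ on $\cB_Z$ is \emph{admissible} if $\varphi|_{L(G)}\leq\tau$. A $G$-map $Z\to Z'$ gives a normal unital homomorphism $\cB_{Z'}\to\cB_Z$, along which $\varphi$ can be pulled back. There is a $G$-map $Z\to G/K$ whenever all stabilizers in $Z$ are conjugate into $K$.

Admissible functionals arise as follows. Let $G,G'\leq\tilde G$, let $\Omega=G\Omega G'\subseteq\tilde G$, and let $x\in L(\tilde G)$ be a contraction. The algebra $\cB_{\Omega/G'}$ acts normally on $\ell^2(\Omega)$ and commutes with the right action of $L(G')$. So the vector functional $\varphi$ of $P_\Omega x$ is admissible, and for unitaries $a\in L(G)$ and $b\in L(G')$ we have
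\begin{equation}\label{functional}
\varphi(1)=\|P_\Omega x\|_2^2,\qquad\|[a,\varphi]\|\leq2\|ax-xb\|_2.
\end{equation}

\begin{lemma}\label{model}
Suppose that $N=L(K)$ is a McDuff factor and a relative commutant in $M=L(G)$. Let $a$ be a $d$-tuple of unitaries of $M$, and let $\varphi$ be admissible on $\cB_{G/K}$ with $\|[a_i,\varphi]\|<\epsilon$ for all $i$. Then there are a $d$-tuple $b$ of contractions in $N$ and a subtracial $\eta\in L^2(M)^{\oplus\infty}$ with $\|\eta\|^2>\varphi(1)-\epsilon$ and $D_{a,b}(\eta)<2d\sqrt\epsilon$.
\end{lemma}

\begin{proof}
Let $\cB:=\cB_{G/K}$, let $\rho\in L^1(\cB)$ be the density of $\varphi$, and let $f_r:=1_{(r,\infty)}(\rho)$. The Powers--St\o rmer inequality gives $\|[a_i,\rho^{1/2}]\|_2^2<\epsilon$. Connes' inequality \cite[Section 1.2]{Co} then gives
$$\int_0^\infty\|[a_i,f_r]\|_2^2\,dr\leq2\|\rho^{1/2}\|_2\|[a_i,\rho^{1/2}]\|_2<2\sqrt\epsilon.$$
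Lower Riemann sums for $\rho=\int f_r\,dr$ provide finitely many nonzero finite projections $f_l$ and numbers $c_l>0$ with
$$\sum_lc_lf_l\leq\rho,\qquad\sum_lc_l\Tr(f_l)>\varphi(1)-\epsilon,\qquad\sum_{i,l}c_l\|[a_i,f_l]\|_2^2<2d\sqrt\epsilon.$$

Write $N=N_0\bar\otimes\mathcal R$ with $\mathcal R$ hyperfinite. Then $\cB=N_0\bar\otimes\hat{\mathcal R}$, where $\hat{\mathcal R}=\mathcal R\bar\otimes B(\ell^2(G/K))$, and the Jones projection is $1\otimes e$ with $e\hat{\mathcal R}e=\mathcal R$. Since $\cB$ is a factor, there are $v_l\in\cB$ with $v_lv_l^*=f_l$ and $v_l^*v_l=1\otimes e_l$. Choose matrix subfactors $F_l\subseteq e_l\hat{\mathcal R}e_l$ so that $v_l^*a_iv_l$ is very close to its expectation $b_{il}$ onto $N_0\otimes F_l$. Choose orthogonal projections $p_l\in\mathcal R$ of trace $c_l\Tr(f_l)$, and embed $F_l$ unitally in $p_l\mathcal Rp_l$. Put
$$P:=\bigoplus_l(N_0\otimes F_l)\oplus\mathbb C\Big(1-\sum_lp_l\Big)\subseteq N,\qquad b_i:=\sum_lb_{il}\in P.$$
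The vector $\eta_0:=\bigoplus_l\sqrt{c_l}\,v_l$ lies in the $M$-$P$-bimodule $\bigoplus_lL^2(\cB)e_l$. It satisfies both required estimates if the $F_l$ are large enough. Its left density is at most $1$, and its right density on $P$ is $\sum_lp_l$.

As $\hat{\mathcal R}\otimes F_l^{\rm op}$ is a factor, the $\hat{\mathcal R}$-$F_l$-bimodule $L^2(\hat{\mathcal R})e_l$ embeds in a multiple of $L^2(\hat{\mathcal R})ep_l$. Tensoring with $L^2(N_0)$ and using $L^2(\cB)e\cong L^2(M)$, we may regard $\eta_0$ as a vector in $L^2(M)^{\oplus\infty}$. Its right density $h'\in L^1(M)$ satisfies $E_P(h')\leq1$.

Finally, $P$ equals its bicommutant in $N$, and hence in $M$. So some average of conjugates of $h'$ by unitaries $s_1,\dots,s_r\in P'\cap M$ is as close as we like to $E_P(h')$ in $L^1$. Replace $\eta_0$ by $r^{-1/2}\bigoplus_j\eta_0s_j$, which changes neither the left density nor $D_{a,b}$, and then cut.
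\end{proof}

\section{Commuting tuples at a single level}

In this section and in Section 5 we work in ultraproducts along a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Groups, $G$-sets, nodes, sets of nodes, and thresholds $k$ then stand for sequences of such objects, and assertions about them are meant for $\mathcal U$-almost all indices $s$. In particular, a ``finite'' set of nodes may have unbounded size. Tuples always have fixed length. We write $\cL(G):=\prod_{\mathcal U}L(G_s)$.

We use some standard facts without comment. Ultraproducts are $\aleph_1$-saturated, and $\cL(K)\cap\cL(K')=\cL(K\cap K')$. The commutant of an ultraproduct of subalgebras, or of good tuples, is the ultraproduct of the commutants. If $K$ is an increasing union of groups $K^k$, then each tuple in $\cL(K)$ lies in some $\cL(K^k)$.

\begin{df}
Let $Z$ be a $G$-set. A tuple $a$ of unitaries in $\cL(G)$ is \emph{partly $Z$-amenable} if there are admissible functionals $\varphi_s$ on $\cB_{Z_s}$ with $\lim_{\mathcal U}\|[a_{i,s},\varphi_s]\|=0$ for all $i$ and $\lim_{\mathcal U}\varphi_s(1)>0$. It is \emph{$Z$-amenable} if the last limit can be taken to be $1$.
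\end{df}

By the Powers--St\o rmer inequality, it is equivalent to ask for a nonzero (respectively, unit) $a$-central vector in the Hilbert space ultraproduct of the $\cH_{Z_s}$ that is represented by subtracial vectors. Multiples of $\cH_{Z_s}$ may also be used. Both notions pass to subtuples and to unitary conjugates. By Kesten's inequality, a pair of free generators in $G$ that acts freely on $Z$ is not partly $Z$-amenable.

\begin{lemma}\label{formal}
\
\begin{enumerate}
\item Both notions pass from $Z$ to $Z'$ if there is a $G$-map $Z\to Z'$, or if $\ell^2(Z)$ is weakly contained in $\ell^2(Z')$. If $N\leq G$ and $a$ lies in $\cL(N)$, they are unchanged when $Z$ is regarded as an $N$-set.
\item Let $G,G'\leq\tilde G$ and $\Omega=G\Omega G'\subseteq\tilde G$. Suppose that $ax=xb$, where $x\in\cL(\tilde G)$ and $b$ is a tuple of unitaries in $\cL(G')$. If $P_\Omega x\neq0$, then $a$ is partly $\Omega/G'$-amenable. If $x$ is unitary, then $a$ is $\tilde G/G'$-amenable.
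\item If $a$ is $Z$-amenable and $Z'$-amenable, then it is $(Z\times Z')$-amenable.
\item If $C(a)$ is a factor and $a$ is partly $Z$-amenable, then it is $Z$-amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull back functionals, or use that $\cH_Z$ is weakly contained in $\cH_{Z'}$. To pass from $G$ to $N$, restrict the functionals; to pass back, use $\ell^2(Z)\otimes\ell^2(N)\subseteq\cH_Z$. Item (2) follows from \eqref{functional}.

For (3), we have $\cH_Z\otimes_{L(G)}\cH_{Z'}=\cH_{Z\times Z'}$. If $\xi,\xi'$ are subtracial, then so is $\xi\otimes\xi'$, and
$$\|\xi\otimes\xi'\|^2\geq\|\xi\|^2+\|\xi'\|^2-1,\qquad\|[a_i,\xi\otimes\xi']\|\leq\|[a_i,\xi]\|+\|[a_i,\xi']\|.$$

For (4), the densities of a central vector $\xi$ lie in $C(a)$. By Dixmier's theorem, there are unitaries $c_1,\dots,c_r,c'_1,\dots,c'_r\in C(a)$ such that both densities of the central vector $(r\|\xi\|)^{-1}\bigoplus_{i,j}c_i\xi c_j'$ are close to $1$. Now cut and diagonalize.
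\end{proof}

\begin{lemma}\label{conj}
Suppose that $L(K)$ is a McDuff factor and a relative commutant in $L(G)$. Then every $G/K$-amenable tuple $a$ is unitarily conjugate in $\cL(G)$ to a tuple in $\cL(K)$.
\end{lemma}

\begin{proof}
Lemma \ref{model} gives a tuple $b$ of contractions in $\cL(K)$ and a unit vector $\eta$, represented by subtracial vectors in $L^2(L(G_s))^{\oplus\infty}$, with $D_{a,b}(\eta)=0$. Both densities of $\eta$ equal $1$. So $\|b_i\|_2=1$, and the $b_i$ are unitaries.

Let $P$ be the commutant of $a\oplus b$ in $M_2(\cL(G))$. It suffices to show that $e_{11}$ and $e_{22}$ are equivalent in $P$, that is, that $\tau(p)=\tau(p')$ for every central projection $p\oplus p'$ of $P$. For $x\in\cL(G)$, the equation $ax=xb$ implies $px=xp'$. By saturation, for all $R\geq1$ and $\epsilon>0$ there is a constant $c$ such that $D_{p,p'}\leq cD_{a,b}+\epsilon$ on the $R$-ball of $L(G_s)$, for almost all $s$. Lemma \ref{random} now gives $p\eta=\eta p'$. Hence $\tau(p)=\|p\eta\|^2=\|\eta p'\|^2=\tau(p')$.
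\end{proof}

The next lemma lets us handle unboundedly many subgroups at once.

\begin{lemma}\label{gap}
Let $a$ be a good tuple in $\cL(G)$ such that $C(a)$ is a factor. Let $(K_i)_{i\in J}$ be a finite family of subgroups of $G$ such that each $L(K_i)$ is a relative commutant in $L(G)$.
\begin{enumerate}
\item There is $J_0\subseteq J$ such that $a$ is $G/K_i$-amenable exactly when $i\in J_0$.
\item The tuple $a$ is $\prod_{i\in J_0}G/K_i$-amenable.
\item If $a$ is partly $\bigsqcup_{i\in J}G/K_i$-amenable, then $J_0\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a product or a disjoint union of some of the $G/K_i$. The algebra of each stabilizer is a relative commutant, so the expectation onto it is a pointwise limit of convex combinations of inner automorphisms. Hence $\cH_Z$ is weakly contained in the trivial bimodule.

Call $Z_s$ \emph{marked} if it has a subtracial vector $\xi_s\in\cH_{Z_s}$ with $\|\xi_s\|^2\geq1-10^{-3}$ and $\sum_i\|[a_{i,s},\xi_s]\|^2\leq10^{-3}$. We claim that $a$ is $Z$-amenable if and only if almost all $Z_s$ are marked. For the nontrivial direction, let $c$ be a unitary in $W^*(a)$. Goodness gives
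$$\|[c,x]\|_2^2\leq400\sum_i\|[a_i,x]\|_2^2\qquad(x\in\cL(G)).$$
By weak containment and Lemma \ref{random}, the same inequality holds for $\xi=(\xi_s)$. Thus $\|c\xi c^*-\xi\|^2\leq0.4<\|\xi\|^2$ for all such $c$. The vector of least norm in the closed convex hull of the $c\xi c^*$ is then nonzero and $a$-central, and it is represented by subtracial vectors. Lemma \ref{formal}(4) proves the claim.

For (1), let $J_0$ consist of those $i$ for which $G/K_i$ is marked. For (2), take at each index a maximal subset of $J_0$ whose product is marked. By Lemma \ref{formal}(3), it is almost always $J_0$. For (3), take at each index a minimal subset of $J$ whose disjoint union is marked. If it had at least two elements, we could split it into two nonempty parts. Then $a$ would be partly amenable, hence amenable, for one of the parts, contrary to minimality.
\end{proof}

\begin{prop}\label{solid}
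Suppose that $G$ is built on $V$ over $E$. Let $a,b$ be commuting tuples of unitaries in $\cL(G)$, neither of which is partly $G/E$-amenable, and suppose that $C(a)$ is a factor. Then $a$ is $G/V$-amenable, and $V$ has no central element of infinite order.
\end{prop}

\begin{proof}
Let $\ell_i$ and $E_i$ be the stable letters and edge groups. Form $\tilde G$ by adjoining to $G$ new letters $\ell_i'$ centralizing $E_i$. Write $\ell_i'=\exp(\sqrt{-1}\,h_i)$ with $-\pi\leq h_i\leq\pi$. Since $\tilde G$ is the amalgam over $V$ of the groups $V*_{E_i}(E_i\times\mathbb F_2)$, there is a pointwise continuous flow $(\Theta_r)$ of trace-preserving automorphisms of $L(\tilde G)$ that fixes $V$ and the $\ell_i'$ and satisfies $\Theta_r(\ell_i)=\exp(\sqrt{-1}\,rh_i)\ell_i$. The automorphism $\iota$ that fixes $G$ and inverts the $\ell_i'$ satisfies $\iota\Theta_r=\Theta_{-r}\iota$.

The group $\tilde G$ is built on $G$ over $E$. By Lemma \ref{formal}(1) and (2), with $\Omega=\tilde G\setminus G$, the commutants of $a$ and of $b$ in $\cL(\tilde G)$ lie in $\cL(G)$. By saturation, there is $\delta>0$ such that a unitary $x\in\cL(\tilde G)$ lies within $1/10$ of $\cL(G)$ whenever $\|[x,a]\|_2<2\delta$ or $\|[x,b]\|_2<2\delta$. Put
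$$d_s(r):=\inf_{w\in U(L(\tilde G_s))}\max_c\|w\Theta_r(c)w^*-c\|_2,$$
where $c$ runs over the entries of $a_s$ and $b_s$. For a sequence $r=(r_s)$, put $d(r):=\lim_{\mathcal U}d_s(r_s)$.

We claim that $d(r)<\delta$ implies $d(2r)=0$. Let $w\in\cL(\tilde G)$ witness $d(r)<\delta$. If $x$ is a unitary in $C(a)$ or in $C(b)$, then $w\Theta_r(x)w^*$ lies within $1/10$ of $\cL(G)$. Since $W^*(a)\subseteq C(b)$, it follows that $\iota$ moves $w\Theta_r(x)w^*$ by at most $2/5$ for every $x$ in the group
$$\mathcal G:=U(W^*(a))\,U(C(a)).$$
With $w_1:=\Theta_r(\iota(w)^*w)$, this says that $\|w_1\Theta_{2r}(x)-xw_1\|_2\leq2/5$ for all $x\in\mathcal G$. The element $y$ of least norm in the closed convex hull of the $xw_1\Theta_{2r}(x)^*$ is therefore nonzero and satisfies $xy=y\Theta_{2r}(x)$ for all $x\in\mathcal G$. Then $yy^*$ lies in the center of $C(a)$, so $y$ is a multiple of a unitary. As $\mathcal G$ contains the entries of $a$ and $b$, the claim follows.

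Let $r_s$ be the largest of the numbers $1/2,1/4,\dots$ with $d_s(r_s)\leq\delta/2$. By the claim, $d(2r)=0$. Maximality then forces $r_s=1/2$ for almost all $s$, so $d(1)=0$. Thus $a$ is unitarily conjugate into $\cL(G')$, where $G':=\langle V,(\ell_i'\ell_i)\rangle$, and so it is $\tilde G/G'$-amenable. The retraction $\tilde G\to G$ sending $\ell_i'$ to $\ell_i^{-1}$ maps $G'$ onto $V$. Hence $a$ is $G/V$-amenable.

Finally, suppose that $c\in V$ is central and of infinite order. The diffuse algebra $L(\langle c\rangle)$ is central in $\cB_{G/V}\cong L(V)\bar\otimes B(\ell^2(G/V))$. So it contains a projection $p$ that splits the functional witnessing amenability into two parts of equal mass. The proof of Lemma \ref{formal}(4) gives unit $a$-central vectors in multiples of $p\cH_{G/V}$ and of $(1-p)\cH_{G/V}$. Their fusion, as in Lemma \ref{formal}(3), is a unit $a$-central vector in a multiple of
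$$\ell^2(G)\otimes_{L(V)}p\,\ell^2(G)(1-p)\otimes_{L(V)}\ell^2(G).$$
Since $p\,\ell^2(G)(1-p)\subseteq\ell^2(G\setminus V)$, this bimodule is contained in $\cH_Z$, where $Z$ is the set of pairs of distinct points of $G/V$. All stabilizers in $Z$ are conjugate into $E$. So $a$ is $G/E$-amenable, a contradiction.
\end{proof}

\begin{cor}\label{level}
Suppose that $\mu$ is isolated in $A$. If $a,b$ are commuting tuples of unitaries in $\cL(A)$ and $C(a)\cap\cL(A)$ is a factor, then $a$ or $b$ is partly $A/E_\mu$-amenable.
\end{cor}

\begin{proof}
In type $0$, use Proposition \ref{solid} and Lemma \ref{isolated}(2). In type $1$, use Proposition \ref{solid} with $E=V=V_\mu$, followed by Lemmas \ref{isolated}(3) and \ref{formal}(1).
\end{proof}

\section{The sentences}

Fix $n\geq0$ and $\bgamma\in2^n$, and put $\gamma_n:=0$. A \emph{word} is a sequence $\sigma$ of $2$'s and $3$'s with $|\sigma|\leq n+1$. If $|\sigma|\leq n$, its \emph{type} is $\gamma_{|\sigma|}$. Consider a family consisting of two pairs of unitaries $u_\sigma,v_\sigma$ for each word $\sigma$. Let $q_\sigma$ be the concatenation of the $u_\nu$, where $\nu$ runs over the proper initial segments of $\sigma$ of type $1$.

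The following conditions are modeled on $u_\sigma=\kappa(\sigma,2)$ and $v_\sigma=\kappa(\sigma,4)$. In that case, passing to $C(q_\sigma)$ removes the permutations at the levels above $\sigma$.

\begin{df}
The family is a \emph{$\bgamma$-configuration} if (C1) holds for all words $\sigma$, and (C2)--(C5) hold whenever $|\sigma|\leq n$. All variables range over the unit ball.
\begin{enumerate}
\item[(C1)] There is no unitary $w\in C(q_\sigma)$ such that $wv_\sigma w^*$ commutes with $v_\sigma$.

\item[(C2)] The pairs $u_\sigma,v_{\sigma2},v_{\sigma3}$ commute with one another and with every $x\in C(v_\sigma)$.

\item[(C3)] Let $a$ be one of these three pairs. For every $x$ there is $y\in C(q_\sigma,a)$ with $\|x-y\|_2^2\leq\chi(x,(q_\sigma,a))$. For every $x\in C(q_\sigma,a)$ there is a unitary $w\in C(q_\sigma,a)$ with $\|x-\tau(x)\|_2\leq\|[x,w]\|_2$.

\item[(C4)] \emph{(If $\sigma$ has type $0$.)} Let $y$ be a $4n$-tuple of unitaries in $C(v_\sigma)$. For $l=2,3$, let $z_l$ and $y_l$ be pairs of unitaries in $C(q_\sigma)$ such that $z_l$ commutes with $u_\sigma$ and with $y_l$. Then there are a unitary $g\in C(y)$, elements $x_l\in C(q_\sigma)$, and pairs $b_l$ in $C(q_\sigma,v_{\sigma l})$ such that
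$$\|[g,v_\sigma]\|_2\geq1,\quad z_lx_l=x_lb_l,\quad z_l^*x_l=x_lb_l^*,\quad\|[g,y_l]\|_2\leq4\|x_l\|_2.$$

\item[(C5)] \emph{(If $\sigma$ has type $1$.)} Some unitary in $C(q_\sigma)$ conjugates $v_{\sigma2}$ to $v_{\sigma3}$. Moreover, let $y$ be a $4n$-tuple of unitaries in $C(v_\sigma)$, let $y'$ be a $4$-tuple of unitaries, and let $w_0\in C(q_\sigma)$ be a unitary such that $w_0v_{\sigma2}w_0^*$ commutes with $u_\sigma$ and $y'$. Then there is a unitary $w\in C(y)$ such that $wv_{\sigma2}w^*$ commutes with $y'$ and
\begin{equation}\label{normalize}
\chi(w^{\pm1}xw^{\mp1},q_{\sigma2})\leq800n\,\chi(x,q_{\sigma2})\quad\text{for all }x.
\end{equation}
\end{enumerate}
\end{df}

Condition (C3) says that $(q_\sigma,a)$ is good and that its commutant is a factor. Inequality \eqref{normalize} implies that $w$ normalizes $C(q_{\sigma2})$.

The definition is a finite list of statements of the form ``for all $\vec x$ satisfying certain equations, there is $\vec y$ satisfying certain equations and inequalities''. Here membership in a commutant is read as a list of equations, and the conclusion of (C1) is $1\leq0$. The \emph{defect} of an equation $f=f'$ is $\|f-f'\|_2$. That of an inequality $f\leq f'$ is $f\dotminus f'$, and that of \eqref{normalize} is the supremum of its defects over $x$. For each statement, let $\delta_{\rm hyp}$ and $\delta_{\rm con}$ be the largest defects among its hypotheses and among its conclusions, with $\delta_{\rm hyp}:=0$ if there are no hypotheses.

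\begin{df}
For $m\geq1$, let $\theta_{\bgamma,m}$ be the sentence
$$\inf_{(U_\sigma,V_\sigma)_\sigma}\ \max\ \sup_{\vec X}\Big(\big(\inf_{\vec Y}\delta_{\rm con}\big)\dotminus m\,\delta_{\rm hyp}^{1/8}\Big),$$
where the maximum is taken over the statements in the list.
\end{df}

Each $\delta_{\rm hyp}$ is quantifier-free, and so is each $\delta_{\rm con}$ apart from the supremum in \eqref{normalize}. Hence $\theta_{\bgamma,m}$ has prenex form $\inf\sup\inf\sup$, and prenex form $\inf\sup\inf$ if $\bgamma$ contains no $1$. An $\aleph_1$-saturated factor in which it vanishes contains a $\bgamma$-configuration.

\begin{prop}\label{true}
There is an integer $m(n)$ with the following property. If $\balpha\in2^\omega$ extends $\bgamma$ and $\alpha_n=0$, then $\theta_{\bgamma,m}$ vanishes in $\m_{\balpha}(\Gamma)^{\otimes t}$ for all countable $\Gamma$, all $t\geq1$, and all $m\geq m(n)$.
\end{prop}

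\begin{proof}
Let $G:=K_{\balpha}(\Gamma)^t$. Identify the word $\sigma$ with the node $(1,\sigma)$, and take $u_\sigma:=\kappa(\sigma,2)$ and $v_\sigma:=\kappa(\sigma,4)$. All defects are bounded in terms of $n$. So it suffices to show that $\delta_{\rm hyp}<\epsilon\leq1$ implies $\inf\delta_{\rm con}=O(\epsilon^{1/8})$, with constants depending only on $n$.

All concatenations of our pairs are good, by Lemma \ref{good}. A unitary within $\delta$ of a von Neumann subalgebra is within $2\delta$ of a unitary of that subalgebra. So, at a cost of $O(\epsilon)$, we may assume that every hypothesis of membership in the commutant of such a concatenation holds exactly.

Let $A:=C_G(q_\sigma)$. If $\nu$ is the last proper initial segment of $\sigma$ of type $1$, then each $G_{\nu l}$ is a direct factor of $A$. If there is no such segment, then $A=G$. In either case $\sigma$ is isolated in $A$, by Lemma \ref{isolated}(2).

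(C1) The pair $wv_\sigma w^*$ is within $O(\epsilon)$ of a pair of unitaries in $L(E_\sigma)$. Lemma \ref{isolated}(1) and \eqref{kesten}, with $x=w^*$ and $\Omega=A$, give $1=O(\epsilon)$.

(C2) This is immediate from Lemma \ref{good}.

(C3) It remains to see that $C_A(a)$ is ICC; we include the case $a=v_\sigma$ for use below. By Lemmas \ref{groups} and \ref{good}, this group is a direct sum of groups of the forms $G_\mu$ and $C_{G_\nu}(G_{\nu l})$ with $l\in\{2,3\}$. The former are ICC. The latter contains $\kappa(\nu,2)$, so an element of it with finite conjugacy class lies in $G_{\nu[2]}$. It then lies in the ICC subgroup $G_{\nu[2]\setminus\{\nu l\}}$, and so it is trivial.

(C4) By Lemma \ref{isolated}(2), $A$ is built on $B:=G_{\sigma3}\times C_{\sigma3}$ over $E:=G_{\sigma[4]}\times C_\sigma=C_A(v_\sigma)$. The algebra $L(E)$ is a factor, and it is McDuff because of the summand $G_{\sigma[4]}$. It is the commutant in $L(B)$ of $\kappa(\sigma,3)$ and $G_{\sigma3}$. Also, $z_l$ lies in $L(E_\sigma)\subseteq L(B)$.

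Let $c_l$ be the larger of the numbers $\|P_{A\setminus B}y_{l,i}\|_2^2$ for $i=1,2$. The stabilizers for the action of $B$ on $(A\setminus B)/B$ are conjugate into $E$. So \eqref{functional} gives an admissible functional on $\cB_{B/E}$, of mass $c_l$, that commutes with $z_l$ up to $O(\epsilon)$. Lemma \ref{model}, followed by Lemma \ref{random} with $R=1$, gives a pair $b_l$ of contractions in $L(E)$ and a random contraction $x_l\in L(B)$ with
$$\E\big(\|x_l\|_2^2-\epsilon^{-1/4}D_{z_l,b_l}(x_l)\big)\geq c_l/2-O(\epsilon^{1/4}).$$
For an outcome at least as large as the mean, we have $D_{z_l,b_l}(x_l)=O(\epsilon^{1/4})$ and $\|x_l\|_2^2\geq c_l/2-O(\epsilon^{1/4})$.

Now let $g$ be a nontrivial element of $G_{\sigma3k}$ with $k$ large. Then $g$ commutes up to $\epsilon$ with $y$ and with the $P_By_{l,i}$, since all of these lie in $L(G_{\sigma3}\times C_G(G_{\sigma3}))$. Hence
$$\|[g,y_l]\|_2\leq2\sqrt{c_l}+\epsilon\leq4\|x_l\|_2+O(\epsilon^{1/8}).$$
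Finally, $\|[g,v_\sigma]\|_2=\sqrt2$.

(C5) The transposition $(2\ 3)\in G_\sigma$ gives the first assertion. For the second, let $B:=G_\sigma\times C_\sigma$. The pair $w_0^*u_\sigma w_0$ lies in $L(A)$ and commutes with $v_{\sigma2}$ up to $O(\epsilon)$, so it is within $O(\epsilon)$ of a pair of unitaries in $L(B)$. As $\sigma$ is isolated, $G_\sigma$ acts freely on $(A\setminus B)/B$. By \eqref{kesten}, $w_0$ is within $O(\epsilon)$ of $L(B)$. Since $w_0^*y'w_0$ is within $O(\epsilon)$ of $C(v_{\sigma2})$, it follows that $y'$ is within $O(\epsilon)$ of $L(G_\sigma\times C_G(G_\sigma))$.

Let $w$ be the transposition $(2\ k)\in G_\sigma$ with $k$ large. It commutes up to $\epsilon$ with $y$, which lies in $L(G_{\sigma[4]}\times C_G(G_\sigma))$. The pair $wv_{\sigma2}w^*$ lies in $G_{\sigma k}$, so it commutes with $y'$ up to $O(\epsilon)$. Lastly, $w$ normalizes $C(q_{\sigma2})=L(E_\sigma)$. Since $q_{\sigma2}$ is good and has at most $2n$ entries, \eqref{normalize} follows.
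\end{proof}

\section{The inductive argument}

\begin{prop}\label{false}
For each $s$, let $G_s:=K_{\bbeta_s}(\Gamma_s)^{t_s}$, where $\bbeta_s\in2^\omega$ extends $\bgamma$ and has digit $n$ equal to $1$. Then $\cL(G)$ contains no $\bgamma$-configuration.
\end{prop}

\begin{proof}
Suppose that it contains one. We are free to replace the whole configuration by a unitary conjugate. Commutants are taken in $\cL(G)$.

Let $\sigma$ be a word of length $j\leq n$, and write $q:=q_\sigma$ and $Q:=C(q)$. A \emph{position at $\sigma$} consists of an antichain $I$ of nodes, disjoint finite sets $X,Y,Y'\subseteq I$, a group $A$ with $G_I\leq A\leq G$, a $4j$-tuple $y$ and a pair $y^\#$ of unitaries, and an element $\pi\in G$, such that:
\begin{enumerate}
\item[(P1)] $C(y)=\cL(G_I)\subseteq Q\subseteq\cL(A)$, and $q$ lies in $\cL(A)$;
\item[(P2)] $v_\sigma$ lies in $\cL(G_{X\cup Y})$, and the nodes in $X$ have level $j$ and are isolated in $A$;
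\item[(P3)] $C(y,y^\#)=\cL(G_{I\setminus Y})$, and $\pi$ lies in $Q$, commutes with $G_X$, and conjugates $G_Y$ onto $G_{Y'}$.
\end{enumerate}
Informally, $X$ lists the coordinates that $Q$ cannot permute, and $Y$ lists those that it can move away.

There is a position at the empty word: let $I=X$ be the set of nodes of level $0$, and take $A=G$, $Y=Y'=\emptyset$, $y^\#=(1,1)$, and $\pi=1$. We show that a position at $\sigma$ yields a position at $\sigma2$ or $\sigma3$ if $j<n$, and a contradiction if $j=n$.

Fix a position and put $N:=G_{X\cup Y}$. Conjugating the configuration by a unitary of $\cL(N)$ fixes $q$ and preserves the position. By (C1) and (P3), $X\neq\emptyset$. The algebra $\cL(N)$ is the commutant of $y$ and $\cL(G_{I\setminus(X\cup Y)})$, so (C2) shows that it contains $u_\sigma$, $v_{\sigma2}$, and $v_{\sigma3}$. Say that one of these three pairs \emph{descends at} $\mu\in X$ if it is partly $A/E_\mu$-amenable in $\cL(A)$.

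\medskip
\noindent\textbf{Claim 1.} \emph{Let $a$ be one of the three pairs.
\begin{enumerate}
\item[(a)] If $a$ descends at $\mu$, then $(q,a)$ is $A/E_\mu$-amenable.
\item[(b)] If $a$ descends at every node of $J\subseteq X$, then some unitary of $\cL(N)$ conjugates $a$ into $\cL(G_{J[2]\cup(X\setminus J)\cup Y})$.
\item[(c)] If $a$ does not descend at $\mu$, then every tuple of unitaries in $C(q,a)$ is partly $A/E_\mu$-amenable. In particular, the other two pairs descend at $\mu$.
\end{enumerate}}

The retraction $\pr_\mu$ induces an $N$-map from $A/E_\mu$ to $Z_\mu:=G_\mu/G_{\mu[2]}$, which is the $N$-orbit of the base point. So in (a) there is a nonzero $a$-central vector in $\ell^2(Z_\mu)\otimes\ell^2(N)\subseteq\cH_{A/E_\mu}$. By (P1) and Lemma \ref{good}, $q$ lies in $\cL(C_A(N))$. The group $C_A(N)$ is contained in $E_\mu$ and commutes with every vector of this subspace. Thus $(q,a)$ is partly $A/E_\mu$-amenable, and (C3) and Lemma \ref{formal}(4) give (a).

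For (b), Lemma \ref{gap}(2) shows that $(q,a)$ is $\prod_{\mu\in J}A/E_\mu$-amenable. Hence $a$ is $\prod_{\mu\in J}Z_\mu$-amenable in $\cL(N)$. If $J\neq\emptyset$, Lemmas \ref{good}(2) and \ref{conj} apply. Part (c) is Corollary \ref{level}, applied to $(q,a)$.

\medskip
\noindent\textbf{Claim 2.} \emph{If $\sigma$ has type $0$, then $v_{\sigma2}$ or $v_{\sigma3}$ descends at every node of $X$.}

Otherwise, choose $\mu_l\in X$ at which $v_{\sigma l}$ does not descend, for $l=2,3$. By Claim 1(c), $\mu_2\neq\mu_3$ and $u_\sigma$ descends at both nodes. By Claim 1(b), we may assume that $u_\sigma$ commutes with $z_l:=\kappa(\mu_l,2)$ for $l=2,3$. Choose $k$ so that $v_\sigma$ lies in $\cL(\prod_{\mu\in X\cup Y}G_\mu^{<k})$, and put
$$y_2:=\kappa((X\cup Y)\setminus\{\mu_2\},k),\qquad y_3:=\kappa(\mu_2,k).$$
Then $y_l$ commutes with $z_l$, and $C(y,y_2,y_3)\subseteq C(v_\sigma)$ by Lemma \ref{good}(2). Apply (C4), padding $y$ with $1$'s. The unitary $g$ that it provides does not commute with $v_\sigma$, so it fails to commute with some $y_l$. For this $l$ we have $x_l\neq0$. Write $z:=z_l$, $b:=b_l$, and $\mu:=\mu_l$.

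Let $p\neq0$ be the join of the right supports of all $x\in\cL(A)$ with $zx=xb$ and $z^*x=xb^*$. Then $p$ commutes with $b$, and the entries of $bp$ are unitaries of the corner determined by $p$. Also, $p$ commutes with everything in $\cL(A)$ that commutes with $b$ and $b^*$. So $p$ lies in the factor $C(q,v_{\sigma l})$, and
$$b^\circ:=(bp+1-p,\ 2p-1)$$
is a triple of unitaries in this factor. Choose finitely many unitaries $c_i$ in the factor with $\bigvee_ic_ipc_i^*=1$. By Claim 1(c), the concatenation of the $c_ib^\circ c_i^*$ is partly $A/E_\mu$-amenable. Let $\xi$ be a nonzero central vector witnessing this.

For some $i$ we have $pc_i^*\xi\neq0$. Hence $\xi':=xc_i^*\xi\neq0$ for some contraction $x$ as above. Since $x=xp$, we have
$$z\xi'=\xi'\,c_i(bp+1-p)c_i^*.$$
So the left vector functional of $\xi'$ shows that $z$ is partly $A/E_\mu$-amenable. This contradicts Lemma \ref{isolated}(1) and proves Claim 2.

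\medskip
\noindent\textbf{The step at a word of type $0$.} By Claims 1 and 2, we may assume that $v_{\sigma l}$ lies in $\cL(G_{X[2,k)\cup Y})$ for some $l$ and $k$. Note that $q_{\sigma l}=q$.

If $j<n$, the nodes in $X$ have type $0$, so their children are isolated in $A$. We obtain a position at $\sigma l$ by replacing $I$, $X$, and $y$ with $(I\setminus X)\cup X[2]$, $X[2,k)$, and $(y,\kappa(X,2),1,1)$.

If $j=n$, the nodes in $X$ have type $1$. So $G_X$ contains a product of permutations exchanging $X[2,k)$ with $X[k,2k-2)$. Its product with $\pi$ lies in $Q$ and conjugates $v_{\sigma l}$ into $\cL(G_{X[k]\cup Y'})$, which commutes with $v_{\sigma l}$. This contradicts (C1).

\medskip
\noindent\textbf{The step at a word of type $1$.} Here $j<n$ and the nodes in $X$ have type $1$. Write $u:=u_\sigma$, $v:=v_{\sigma2}$, and $Q^+:=C(q,u)=C(q_{\sigma2})$. By (C5), $v_{\sigma2}$ and $v_{\sigma3}$ descend at the same nodes. By Claim 1(c), they therefore descend at every node of $X$.

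Let $J\subseteq X$ be the set of nodes at which $u$ descends; it exists by Claim 1(a) and Lemma \ref{gap}(1). By Claim 1(b), we may assume that, for some $k$,
\begin{equation}\label{uposition}
u\text{ lies in }\cL\Big(G_{J[2,k)}\times\prod_{\mu\in X\setminus J}G_\mu^{<k}\times G_Y\Big).
\end{equation}
Put $y':=(y^\#,\kappa(X,k))$ and $I^+:=(I\setminus(X\cup Y))\cup X[k]$. Then
$$C(y,y')=\cL(G_{I^+})\subseteq Q^+.$$

By Claim 1(b), a unitary of $\cL(N)$ conjugates $v$ into $\cL(G_{X[2]\cup Y})$. Following it by suitable permutations in $G_X$ and then by $\pi$, we obtain a unitary $w_0\in Q$ that conjugates $v$ into $\cL(G_{X[k]\cup Y'})\subseteq\cL(G_{I^+})$. So (C5) gives a unitary $w\in\cL(G_I)$ that normalizes $Q^+$ and conjugates $v$ into $\cL(G_{I^+})$.

By Lemma \ref{formal}(2), $wvw^*$ is $G_I/N$-amenable in $\cL(G_{I^+})$. All stabilizers for this action equal $G_{I^+}\cap N=G_{X[k]}$. By Lemma \ref{conj}, there are a unitary $w_1\in\cL(G_{I^+})$ and $k'>k$ such that $w_1w$ conjugates $v$ into $\cL(G_{X[k,k')})$. Put
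$$X^+:=(X\setminus J)[k,k'),\qquad Y^+:=J[k,k'),\qquad A^+:=G_{X^+}\times C_G(G_{X^+}).$$

We show that $Q^+\subseteq\cL(A^+)$. For $\mu\in X\setminus J$, let $W_\mu:=G_\mu^{<k}\times G_{\mu[k]}\times C_\mu$. Consider the Bass--Serre tree of $A$ as built on $V_\mu$. The group $W_\mu$ is generated by $W_\mu\cap V_\mu$ and the letters $\lambda_{\mu,l}$ with $l<k$, and it contains the edge groups of these letters. So the $W_\mu$-translates of their edges form a subtree, which shares no edge with its translate by any $g\in A\setminus W_\mu$. For such $g$, the group $W_\mu\cap gW_\mu g^{-1}$ therefore fixes a vertex.

Let $W:=A\cap\bigcap_{\mu\in X\setminus J}W_\mu$. By \eqref{uposition}, $(q,u)$ lies in $\cL(W)$. By the last paragraph, there is a $W$-map from $(A\setminus W)/W$ to $\bigsqcup_{\mu\in X\setminus J}A/V_\mu$. Suppose that some element of $Q^+\subseteq\cL(A)$ is not in $\cL(W)$. By Lemmas \ref{formal} and \ref{isolated}(3), $(q,u)$ is then partly $\bigsqcup_{\mu\in X\setminus J}A/E_\mu$-amenable. By Lemma \ref{gap}(3), $u$ descends at some node of $X\setminus J$, which is absurd. Thus $Q^+\subseteq\cL(W)$. Each element of $W$ acts by an inner automorphism on $G_\nu$ for every $\nu\in X^+$, so $W\leq A^+$, as required.

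Let $\pi^+\in G_J$ be the product of permutations that exchanges $J[k,k')$ with $J[k',2k'-k)$ and fixes the other indices. It commutes with $G_{X^+}$, and it lies in $Q^+$ by \eqref{uposition}. Also,
$$C(y,y',\kappa(J,k'))=\cL(G_{I^+\setminus Y^+}).$$

Now conjugate the configuration by $w_1w$. Since this unitary normalizes $Q^+$, the new tuple $q_{\sigma2}$ still has commutant $Q^+$. In particular, it commutes with $\cL(G_{X^+})$, so it lies in $\cL(A^+)$. The nodes in $X^+$ are isolated in $A^+$, because their groups are direct factors. Hence
$$I^+,\quad X^+,\quad Y^+,\quad J[k',2k'-k),\quad A^+,\quad(y,y'),\quad\kappa(J,k'),\quad\pi^+$$
is a position at $\sigma2$.

After $n$ steps we reach a position at a word of length $n$. Such a word has type $0$, and the corresponding step gives the contradiction.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $n\geq0$, $\bgamma\in2^n$, and $m\geq m(n)$. There is $r>0$ such that, for every countable group $\Gamma$, every $t\geq1$, and every $\balpha\in2^\omega$ extending $\bgamma$, we have
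\[
\begin{array}{ll}
\theta_{\bgamma,m}^{\m_{\balpha}(\Gamma)^{\otimes t}}=0&\text{ if }\alpha_n=0;\\[4pt]
\theta_{\bgamma,m}^{\m_{\balpha}(\Gamma)^{\otimes t}}\geq r&\text{ if }\alpha_n=1.
\end{array}
\]
The sentence $\theta_{\bgamma,m}$ has at most four blocks of quantifiers, and at most three if $\bgamma$ contains no $1$.
\end{thm}

\begin{proof}
The first line is Proposition \ref{true}. If there were no such $r$, then $\theta_{\bgamma,m}$ would vanish in an ultraproduct of factors of the second kind. That ultraproduct would contain a $\bgamma$-configuration, contrary to Proposition \ref{false}. The quantifiers were counted in Section 4.
\end{proof}

\begin{cor}
Let $\balpha,\bbeta\in2^\omega$ be distinct, and let $\Gamma,\Gamma'$ be any countable groups. Then some sentence of the form $\inf\sup\inf\sup$ takes different values in $\m_{\balpha}(\Gamma)$ and $\m_{\bbeta}(\Gamma')$.
\end{cor}

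\begin{nrmk}
One block of quantifiers does not distinguish any two of the factors $\m_{\balpha}$. Indeed, each finitely generated subgroup of $T_0(\Gamma)$ or $T_1(\Gamma)$ lies in a finite extension of a graph product of copies of $\mathbb Z$ and of a finitely generated subgroup of $\Gamma$. Graph products of residually finite groups are residually finite \cite{Gr}, so $K_{\balpha}(\mathbb F_2)$ is locally residually finite. Thus every $\m_{\balpha}$ embeds into $\mathcal R^{\mathcal U}$, and so has the same universal and existential theories as $\mathcal R$.

The least number of blocks that distinguishes all the McDuff factors is therefore two, three, or four, and we do not know which. Our fourth block is used only in \eqref{normalize}, to say that a unitary normalizes a commutant.
\end{nrmk}

\end{document}
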